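\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\innerp}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[On Riesz bases generated by the Gaussian]{On Riesz bases generated by the Gaussian function and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derivatives of the Gaussian function, notably the Mexican hat and the Laplacian of Gaussian, are among the oldest wavelets in image analysis. They are known to generate frames, even almost tight ones \cite{ShenXu}, but in the known bases they are replaced by splines or by sums of several Gaussians. We show that no replacement is needed. For every $m\geq1$, the $m$th derivative of one explicit Gaussian generates a dyadic Riesz wavelet basis of $L_2(\R)$. In every dimension $d$ and for every $s>d/2$, we construct a Riesz basis of $L_2(\R^d)$ consisting of translates and dilates of $(-\Delta)^{s/2}e^{-\abs{x}^2}$, and a Riesz basis of the Sobolev space $H^s(\R^d)$ in which each element is a single isotropic Gaussian. In particular, the Laplacian of Gaussian gives Riesz wavelet bases in dimensions one, two and three.
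\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the redundancy from the wavelet systems generated by derivatives of the Gaussian function. We first fix the terminology. A family $\{f_j\}$ in a Hilbert space is a {\em frame} if its analysis operator $f\mapsto(\innerp{f,f_j})_j$, with values in $\ell_2$, is bounded above and below. It is a {\em Riesz basis} if this operator is also onto. In that case every vector has exactly one expansion $\sum c_jf_j$, the expansion converges unconditionally, and the norm of the vector is equivalent to the $\ell_2$ norm of $c$. The dyadic {\em wavelet system} of $\psi\in L_2(\R)$ is
$$
X(\psi):=\{2^{n/2}\psi(2^n\cdot-k):n,k\in\Z\}.
$$
We use the Fourier transform $\hat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$, and we write the Gaussian functions on $\R^d$ as
$$
p_t(x):=(4\pi t)^{-d/2}\exp\left(-\frac{\abs{x}^2}{4t}\right),\qquad \hat p_t(\omega)=e^{-t\abs{\omega}^2}.
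$$
The function $\Delta p_t$ is the {\em Laplacian of Gaussian} of Marr and Hildreth \cite{MH}. For $d=1$ it is, up to sign, the {\em Mexican hat}.

Daubechies \cite{Dau} proved that the Mexican hat generates a frame when the translation step is small enough. Bui and Laugesen \cite{BL} answered a question of Meyer by obtaining Mexican hat frame expansions in $L_p$. Shen and Xu \cite{ShenXu} found that the $m$ B-spline framelets of order $m$ of Ron and Shen \cite{RS} are close to Gaussian derivatives $G^{(m)}_1,\ldots,G^{(m)}_m$ of orders $1,\ldots,m$. They deduced that these $m$ derivatives together generate an almost tight frame when $m$ is large.

Bases have been obtained by changing the function. Han and Shen \cite{HS} proved that the last B-spline framelet, suitably shifted, generates a Riesz basis. Van De Ville and Unser \cite{VU} built spline bases that imitate the operators of Marr's theory; see also \cite{KUW}. The closest results for the Gaussian itself are those of Petrushev \cite{Pet} and of Kyriazis and Petrushev \cite{KP}. They constructed unconditional bases of Besov and Triebel--Lizorkin spaces in which each element is a linear combination of a fixed number of shifts and dilates of a Gaussian. To our knowledge, no Riesz basis made of translates and dilates of one Gaussian derivative was known, even on the line. In the two neighboring settings such bases do not exist. By theorems of Seip \cite{Seip92,Seip93}, there is no Riesz basis of time-frequency shifts of a Gaussian in $L_2(\R)$, and none of translates and dilates of a Cauchy wavelet in the Hardy space.

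Our results are arranged as follows. In Section 2 we prove that $X(\psi)$ is a Riesz basis of $L_2(\R)$ for
\begin{equation}\label{eq:intro}
\psi(x)=\frac{d^m}{dx^m}\exp\left(-\frac{12(x-1/2)^2}{m}\right),\qquad m=1,2,3,\ldots.
\end{equation}
Up to a constant, this is the single generator $G^{(m)}_m$ of \cite{ShenXu}, centered at $1/2$. The case $m=2$ says that the Mexican hats
$$
2^{n/2}h\big(2^nx-\sqrt3\,(2k+1)\big),\quad n,k\in\Z,\qquad h(x)=(1-x^2)e^{-x^2/2},
$$
form a Riesz basis.

Section 3 gives a criterion for the stability of a multilevel decomposition of a Sobolev space. It does not require refinability, which the Gaussian lacks.

In Section 4 we use this criterion in every dimension. For each $s>d/2$ we obtain a Riesz basis of $L_2(\R^d)$ made of normalized translates and dilates of the radial function $(-\Delta)^{s/2}p_1$. For $d\leq4$ it can be taken to be a finitely generated wavelet system with an integer dilation. This covers the Laplacian of Gaussian in the plane and in space. We also obtain a Riesz basis of $H^s(\R^d)$ made of Gaussians, so that for these spaces the fixed number in \cite{KP} can be taken to be one.

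\section{Dyadic Gaussian bases}

This section treats one variable. We write the analysis operator as a sum of weighted translations in the Fourier domain, and show that its real part is positive after a suitable normalization.

\begin{thm}\label{th:dyadic}
Let $m\in\N$, $\kappa>0$ and $\psi:=p_{\kappa m}^{(m)}(\cdot-\frac12)$, where the superscript denotes the $m$th derivative. Then $X(\psi)$ is a Riesz basis of $L_2(\R)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\kappa=1/48$, and $m\geq1$ is arbitrary;
\item[(ii)] $\frac{3\ln2}{16\pi^2}<\kappa<\frac{3\ln2}{4\pi^2}$, and $m$ is sufficiently large, depending on $\kappa$.
\end{enumerate}
\end{thm}

Case (i) is \eqref{eq:intro}. The proof rests on two lemmas, for which we need some notation. Put $\lambda:=\kappa\pi^2/\ln2$, so that $3/16<\lambda<3/4$ in both cases. Write each $\xi\neq0$ as $\xi=\pm2^ny$ with $n\in\Z$ and $y=y(\xi)\in[1,2)$, and set
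$$
\Phi(\pm2^ny):=n+y-1,\qquad w(\xi):=2^{m(\Phi(\xi)-\lambda\xi^2)}.
$$
Thus $\Phi$ is the piecewise linear interpolant of $\log_2\abs{\xi}$ at the points $\pm2^n$. It is concave on $(0,\infty)$. For $l\in\Z$ and $F\in L_2(\R)$ define
$$
r_l(y):=\frac{w(y+2l)}{w(y)},\qquad (A_lF)(\pm2^ny):=r_l(y)\,F\big(\pm2^n(y+2l)\big),
$$
and let $A:=\sum_{l\in\Z}(-1)^lA_l$. Note that $A_0=I$.

\begin{lem}\label{le:reduce}
If $A$ is bounded and invertible on $L_2(\R)$, then $X(\psi)$ is a Riesz basis.
\end{lem}

\begin{proof}
We have $\hat\psi(\pi\xi)=e^{-i\pi\xi/2}(i\pi\xi)^m2^{-m\lambda\xi^2}$. The multiplier $2^{m\Phi(\xi)}/(i\pi\xi)^m$ is bounded above and below in modulus, and it is invariant under $\xi\mapsto2\xi$. It therefore defines an isomorphism of $L_2(\R)$ that takes $X(\psi)$ to $X(g)$, where $\hat g(\pi\xi)=e^{-i\pi\xi/2}w(\xi)$.

Let $f\in L_2(\R)$ and $F(\xi):=\hat f(\pi\xi)$. Up to a null set, $\{1\leq\abs{\xi}<2\}$ is a fundamental domain of $2\Z$. Periodization gives
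$$
\innerp{f,2^{n/2}g(2^n\cdot-k)}=\frac12\int_{1\leq\abs{\xi}<2}e^{i\pi(k+1/2)\xi}\,w(\xi)\,2^{n/2}(AF)(2^n\xi)\,d\xi.
$$
On this domain the exponentials form an orthogonal basis with equal norms, and $w$ is bounded above and below. Hence the analysis operator of $X(g)$ is the composition of $A$ with isomorphisms.
\end{proof}

To state the second lemma, set
\begin{gather*}
\epsilon_1:=\sup_{v\geq0}\abs{e^{-(3-4\lambda)v}-e^{-(16\lambda-3)v}},\qquad
\epsilon_2:=\sum_{q=5}^\infty\frac{w(q)}{\min\{w(1),w(2)\}},\\
W(y):=\sum_{n\geq2}\left(\frac{w(2^{-n}y)}{w(2-2^{-n}y)}\right)^2=\sum_{n\geq2}4^{m\left(y-1-n+(4\lambda-1)(1-2^{-n}y)\right)}.
\end{gather*}
We regard functions of $y\in[1,2)$ as functions of $\xi$ through $y=y(\xi)$.

\begin{lem}\label{le:real}
The operator $A$ is bounded. If $a$ and $b$ are the $L_2$ norms of $F$ on $\{y(\xi)<3/2\}$ and on $\{y(\xi)\geq3/2\}$, respectively, then
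$$
\operatorname{Re}\innerp{AF,F}\geq(1-\epsilon_1-\epsilon_2)\norm{F}^2-b\big(\norm{\sqrt WF}+\norm{r_1F}\big)-a\norm{r_{-3}F}.
$$
\end{lem}

\begin{proof}
The map $\tau_l:\pm2^ny\mapsto\pm2^n(y+2l)$ is piecewise a translation, so it preserves measure on every set on which it is injective.

For $l=-2,1,-3,2,-4,\ldots$, the number $\abs{y+2l}$ ranges over the interval with endpoints $q$ and $q+1$, where $q=2,3,4,5,6,\ldots$, respectively. Each of these intervals lies in one octave. Hence $\tau_l$ is injective up to a null set, and $\norm{A_l}\leq\sup r_l$. The function $w$ is log-concave on $(0,\infty)$, and it decreases on $[2,\infty)$ because $4\lambda>1/2$. Therefore
\begin{equation}\label{eq:far}
\sup r_l\leq\frac{w(q)}{\min\{w(1),w(2)\}}.
\end{equation}
So the terms with $q\geq5$ have total norm at most $\epsilon_2$. The range of $\tau_1$ lies in $\{y(\xi)\geq3/2\}$, and that of $\tau_{-3}$ lies in $\{y(\xi)<3/2\}$. Thus
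$$
\abs{\innerp{A_1F,F}}\leq b\norm{r_1F},\qquad \abs{\innerp{A_{-3}F,F}}\leq a\norm{r_{-3}F}.
$$

It remains to treat $A_{-2}-A_{-1}$. Split $A_{-1}F=A'F+A''F$ into its parts on $\{y(\xi)<3/2\}$ and on $\{y(\xi)\geq3/2\}$. For the second part $2-y\leq1/2$, and a change of variables on each octave gives $\norm{A''F}=\norm{\sqrt WF}$. Hence $\abs{\innerp{A''F,F}}\leq b\norm{\sqrt WF}$.

For $0<u<1/2$, the map $\tau_{-1}$ sends $\pm2^n(1+u)$ to $\mp2^{n-1}(2-2u)$, and $\tau_{-2}$ sends this point back. The corresponding weights are
\begin{equation}\label{eq:pair}
r_{-1}(1+u)=2^{-m(3-4\lambda)u},\qquad r_{-2}(2-2u)=2^{-m(16\lambda-3)u}.
\end{equation}
So $A'$ and $A_{-2}^*$ are weighted compositions with the same injective map, and $\norm{A_{-2}^*-A'}\leq\epsilon_1$. It follows that
$$
\operatorname{Re}\innerp{(A_{-2}-A')F,F}=\operatorname{Re}\innerp{(A_{-2}^*-A')F,F}\geq-\epsilon_1\norm{F}^2.
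$$
Adding the estimates proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:dyadic}}]
By Lemma \ref{le:reduce} and the Lax--Milgram lemma, it is enough to show that $\operatorname{Re}\innerp{AF,F}\geq c\norm{F}^2$ for some $c>0$.

We begin with (ii). The number $\epsilon_1$ is less than $1$ and does not depend on $m$. Since
$$
w(3)/w(1)=2^{m(3/2-8\lambda)},\qquad w(3)/w(2)=2^{m(1/2-5\lambda)},
$$
the right side of \eqref{eq:far} is, for $q\geq3$, the $m$th power of a number less than $1$. So $\sup r_1$, $\sup r_{-3}$ and $\epsilon_2$ decrease to $0$ as $m\to\infty$. By concavity $\Phi(z)\leq2z-2$, and hence
$$
\frac1m\log_2\frac{w(z)}{w(2-z)}=\Phi(z)+(4\lambda-1)(1-z)\leq-\frac{3-4\lambda}{2},\qquad 0<z\leq\frac12.
$$
For $z=2^{-n}y$ the same quantity is also at most $3-n$. Thus $W$ decreases to $0$ uniformly, and (ii) follows from Lemma \ref{le:real}.

In case (i) we have $0.2966<\lambda<0.2967$. Since $r_1$, $r_{-3}$, $W$ and $\epsilon_2$ decrease with $m$, it suffices to bound them for $m=1$. The inequality $ve^{-\alpha v}\leq1/(e\alpha)$, integrated in $\alpha$, gives
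$$
\epsilon_1\leq\frac1e\ln\frac{3-4\lambda}{16\lambda-3}<0.015.
$$
Next, $w(1)<w(2)$, and
\begin{gather*}
\epsilon_2=2^{9/4-24\lambda}+2^{5/2-35\lambda}+2^{11/4-48\lambda}+\cdots<0.04,\\
r_{-3}(y)=2^{7/2-5y/4-12\lambda(3-y)}\leq2^{1-12\lambda}<0.17.
\end{gather*}
The formulas
$$
r_1(y)^2=4^{2-y/2-4\lambda(y+1)},\qquad W(y)\leq4^{y-1}\left(\frac{4^{0.187(1-y/4)}}{16}+\frac{4^{0.187}}{48}\right)
$$
give the following upper bounds.
\begin{center}
\begin{tabular}{cccc}
\hline
$y$ & $1$ & $3/2$ & $2$\\ \hline
$W$ & $0.103$ & $0.202$ & $0.393$\\
$r_1^2$ & $0.299$ & $0.093$ & $0.029$\\
$\frac32W+3r_1^2$ & $1.06$ & $0.59$ & $0.68$\\ \hline
\end{tabular}
\end{center}
The function $\frac32W+3r_1^2$ is a sum of exponentials of affine functions of $y$, so it is convex. It is therefore at most $1.06$ on $[1,3/2]$ and at most $0.68$ on $[3/2,2]$. Since $(\alpha+\beta)^2\leq\frac32\alpha^2+3\beta^2$, we obtain
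\begin{align*}
b\big(\norm{\sqrt WF}+\norm{r_1F}\big)&\leq b\sqrt{1.06a^2+0.68b^2}\\
&\leq0.4b^2+\frac{1.06a^2+0.68b^2}{1.6}=0.6625a^2+0.825b^2.
\end{align*}
Also $a\norm{r_{-3}F}\leq0.17a^2+0.0425\norm{F}^2$. As $a^2+b^2=\norm{F}^2$, Lemma \ref{le:real} yields
$$
\operatorname{Re}\innerp{AF,F}\geq(1-0.015-0.04-0.0425-0.8325)\norm{F}^2=0.07\norm{F}^2
$$
for every $m\geq1$.
\end{proof}

\begin{remark}
The center $1/2$ produces the opposite signs of $A_{-1}$ and $A_{-2}$. This is the alias cancellation familiar from the wavelets of Lemari\'e and Meyer \cite{LM}. Replacing $\log_2\abs{\xi}$ by $\Phi$ turns the two weights in \eqref{eq:pair} into pure exponentials. They agree exactly when $\lambda=3/10$, which is very near the value given by the Gaussian of \cite{ShenXu}.
\end{remark}

\begin{remark}
For odd $m$, the function $G_m^{(m)}$ of \cite{ShenXu} is already centered at $1/2$, so their system contains a Riesz basis. For $m=1$, the wavelet \eqref{eq:intro} gives equality in Battle's uncertainty inequality $\norm{(x-\frac12)\psi}\,\norm{\psi'}\geq\frac32\norm{\psi}^2$ for functions of mean zero \cite{Bat}. Hence this bound is attained by a Riesz wavelet.
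\end{remark}

\section{Stability of multilevel interpolation}

In this section we reduce the stability of a decomposition over all scales to three estimates at one scale. The underlying scheme, which interpolates the current residual on a finer set at each level, is that of Floater and Iske \cite{FI}. A quasi-interpolatory version with Gaussians was studied by Hubbert and Levesley \cite{HL}.

From now on we fix $d\geq1$ and $s>d/2$, and put
$$
\mu:=s-d/2,\qquad\eta:=\min\{1,\mu\}/3.
$$
The constants implied by $\lesssim$ may depend on $d$, $s$ and the orders of smoothness and decay that appear, and on nothing else. Norms without a subscript are $L_2$ norms, $\ell_2$ norms or operator norms. We write $\abs{f}_u:=\norm{(-\Delta)^{u/2}f}$. The completion of $H^s=H^s(\R^d)$ in the norm $\abs{\cdot}_s$ is the Hilbert space $\dot H^s$, and $(-\Delta)^{s/2}$ maps it unitarily onto $L_2(\R^d)$. Its inner product satisfies $\abs{\innerp{f,g}_s}\leq\abs{f}_{s+\eta}\abs{g}_{s-\eta}$.

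We call $\Xi\subset\R^d$ an {\em $h$-net} if, in the maximum norm, its points are at least $h/2$ apart and every point of $\R^d$ is within $h$ of $\Xi$. We set
$$
Z(\Xi):=\{f\in H^s:f|_\Xi=0\}.
$$
By \eqref{eq:zeros} below, this is a closed subspace of $\dot H^s$. Orthogonality always refers to $\dot H^s$.

\begin{thm}\label{th:criterion}
There are constants $c_0,b_0>0$, depending only on $d$ and $s$, with the following property. Let $M\geq2$, and let $\Xi$ be a $1$-net such that $D:=M\Xi\subset\Xi$. Put
$$
Y:=Z(D)\ominus Z(\Xi),\qquad Vf:=M^{-\mu}f(M\cdot).
$$
Let $S,F:Z(D)\to H^{s+\eta}$ be linear maps that vanish on $Z(\Xi)$. Suppose that every $z\in Z(D)$ satisfies $Sz=z$ on $\Xi$ and
\begin{align}
\abs{Sz}_s+\abs{Sz}_{s+\eta}&\leq K\abs{z}_s,\label{eq:H1}\\
\abs{Sz-z}_s&\leq K\big(\abs{z}_{s+\eta}+M^{-\eta}\abs{z}_s\big),\label{eq:H2}\\
\abs{Fz}_u&\leq KM^{s-u-\eta}\abs{z}_s,\qquad0\leq u\leq s+\eta,\label{eq:H3}
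\end{align}
where $K\geq1$ and $K^2M^{-\eta}\leq c_0$. Then
$$
(y_j)_{j\in\Z}\mapsto\sum_{j\in\Z}V^j(S-F)y_j
$$
is an isomorphism of $\ell_2(\Z,Y)$ onto $\dot H^s$, and
$$
\big(a,(y_j)_{j\geq1}\big)\mapsto\sum_{p\in\Xi}a_pe^{-b_0\abs{\cdot-p}^2}+\sum_{j\geq1}V^j(S-F)y_j
$$
is an isomorphism of $\ell_2(\Xi)\oplus\ell_2(\N,Y)$ onto $H^s$.
\end{thm}

For the proof we need some standard facts about nets; compare \cite{NWW}. Fix a smooth function $0\leq\chi\leq1$ that is supported in $(-\frac14,\frac14)^d$ and equals $1$ on $[-\frac18,\frac18]^d$.

\begin{lem}\label{le:net}
Let $\Xi$ be an $h$-net, and put $B_\Xi a:=\sum_{p\in\Xi}a_p\chi((\cdot-p)/h)$ for $a\in\ell_2(\Xi)$. Then $B_\Xi a=a$ on $\Xi$, and
\begin{align}
\abs{B_\Xi a}_u&\lesssim h^{d/2-u}\norm{a},&&u\geq0,\label{eq:bump}\\
\norm{f|_\Xi}&\lesssim h^{-d/2}\norm{f}+h^{u-d/2}\abs{f}_u,&&u>d/2,\ f\in H^u,\label{eq:trace}\\
\abs{z}_u&\lesssim h^{s-u}\abs{z}_s,&&0\leq u\leq s,\ z\in Z(\Xi).\label{eq:zeros}
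\end{align}
For $f\in H^s$, the orthogonal projection $\Pi$ onto $Z(\Xi)$ satisfies
\begin{equation}\label{eq:proj}
\begin{gathered}
\abs{\Pi f}_s\lesssim h^\eta\abs{f}_{s+\eta},\qquad
\abs{f-\Pi f}_s\lesssim h^{-\eta}\abs{f}_{s-\eta},\\
\abs{f-\Pi f}_{s+\eta}\lesssim h^{-\eta}\abs{f}_s.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
All the statements are invariant under scaling. The bumps have disjoint supports, which gives \eqref{eq:bump} for integers $u$, and then for all $u$ by H\"older's inequality. The Sobolev embedding, summed over unit cubes, gives \eqref{eq:trace} for $h=1$. In the same way, the embedding of $H^s$ in a H\"older class $C^\gamma$, $0<\gamma<1$, gives $\norm{z}\lesssim h^\gamma(\norm{z}+\abs{z}_s)$ for $h\leq1$. Taking $h$ to be a small constant proves \eqref{eq:zeros} for $u=0$, and hence for $0\leq u\leq s$.

By \eqref{eq:zeros} we have $\abs{\Pi f}_s^2=\innerp{f,\Pi f}_s\lesssim h^\eta\abs{f}_{s+\eta}\abs{\Pi f}_s$, which is the first estimate in \eqref{eq:proj}. For the second, split $f=f_1+f_2$ into the frequencies below and above $1/h$. Since $f_2-B_\Xi(f_2|_\Xi)\in Z(\Xi)$, the estimates \eqref{eq:bump} and \eqref{eq:trace}, the latter with $u=s-\eta$, give
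$$
\abs{f-\Pi f}_s\leq\abs{f_1}_s+\abs{B_\Xi(f_2|_\Xi)}_s\lesssim h^{-\eta}\abs{f}_{s-\eta}.
$$
The third estimate follows from the second by duality, because $I-\Pi$ is self-adjoint.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:criterion}}]
We have $\abs{Vf}_u=M^{u-s}\abs{f}_u$, so $V$ is unitary on $\dot H^s$. The spaces $Z_j:=V^jZ(\Xi)=Z(M^{-j}\Xi)$ decrease with $j$. By \eqref{eq:proj}, their projections $\Pi_j$ tend strongly to $0$ as $j\to\infty$, and to $I$ as $j\to-\infty$. Hence $\dot H^s$ is the orthogonal sum of the spaces $V^jY$, whose projections are $Q_j:=\Pi_{j-1}-\Pi_j$. Put
$$
S_j:=V^jSV^{-j},\qquad E_j:=(S_j-I)Q_j,\qquad F_j:=V^jFV^{-j}Q_j.
$$
The first assertion says that $I+E-\tilde F$ is bounded and invertible, where $E:=\sum E_j$ and $\tilde F:=\sum F_j$. We may assume that $M^\eta\geq2$. The operator $E$ need not be small, but we show that its square is.

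Since $Sz=z$ on $\Xi$, the range of $E_j$ lies in $Z_j$. So $Q_iE_j=0$ for $i\leq j$. For $i>j$ we have $Q_iE_j=Q_i\Pi_{i-1}S_jQ_j$, and \eqref{eq:proj} and \eqref{eq:H1} give $\norm{Q_iE_j}\lesssim KM^{-\eta(i-j-1)}$. Thus $E':=\sum Q_{j+1}E_j$ satisfies
$$
\norm{E'}\lesssim K,\qquad\norm{E-E'}\lesssim KM^{-\eta}.
$$
Let $y\in Y$ and $z:=E_0y=\Pi_0Sy$. By \eqref{eq:H1} and the last estimate in \eqref{eq:proj}, we have $\abs{z}_s+\abs{z}_{s+\eta}\lesssim K\abs{y}_s$. Because $S_1$ vanishes on $Z_1$,
$$
E_1z=(S_1-I)(z-\Pi_1z)=(S_1z-z)+\Pi_1z.
$$
Applying \eqref{eq:H2} to $V^{-1}z$ and \eqref{eq:proj} to $\Pi_1z$, we find that $\abs{E_1z}_s\lesssim K^2M^{-\eta}\abs{y}_s$. By dilation the same bound holds at every level. Since $E'^2=\sum Q_{j+2}E_{j+1}E_j$, it follows that
$$
\norm{E}\lesssim K,\qquad\norm{E^2}\lesssim K^2M^{-\eta}.
$$

For $i\leq j$, the estimate \eqref{eq:H3} gives
$$
\abs{\innerp{F_if,F_jf}_s}\leq\abs{F_if}_{s+\eta}\abs{F_jf}_{s-\eta}\leq K^2M^{-2\eta}M^{-\eta(j-i)}\abs{Q_if}_s\abs{Q_jf}_s,
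$$
so $\norm{\tilde F}\lesssim KM^{-\eta}$. Therefore $\norm{(E-\tilde F)^2}\lesssim K^2M^{-\eta}$. If $c_0$ is small, this norm is less than $1$, and $I+E-\tilde F$ is invertible.

For the second assertion, write $T_0a:=\sum a_pe^{-b_0\abs{\cdot-p}^2}$. By Schur's test we can choose $b_0=b_0(d)$ so that $a\mapsto(T_0a)|_\Xi$ is within $1/2$ of the identity. Then $(a,z)\mapsto T_0a+z$ is an isomorphism of $\ell_2(\Xi)\oplus Z_0$ onto $H^s$, with bounds that depend only on $d$ and $s$. The operator $E$ preserves $Z_0=\bigoplus_{j\geq1}V^jY$, and $(I+E)^{-1}=(I-E)(I-E^2)^{-1}$. Hence $(a,z)\mapsto T_0a+(I+E)z$ has an inverse of norm $\lesssim K$. By \eqref{eq:H3} with $u=0$, summed over $j\geq1$, the map $\tilde F:Z_0\to H^s$ has norm $\lesssim KM^{-\eta}$. Subtracting it leaves an isomorphism when $c_0$ is small.
\end{proof}

\section{Gaussian bases in every dimension}

We now construct operators $S$ and $F$ for which $(S-F)Y$ is spanned by Gaussians. This leads to the main theorem of the section.

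\begin{thm}\label{th:main}
Let $d\geq1$ and $s>d/2$, and let $M$ be a sufficiently large even integer. There are a set $N\subset\frac12\Z^d$ and a bounded function $t:N\to[1,\infty)$ such that the following hold.
\begin{enumerate}
\item[(i)] The functions
$$
M^{jd/2}\big((-\Delta)^{s/2}p_{t(k)}\big)(M^j\cdot-k),\qquad j\in\Z,\ k\in N,
$$
form a Riesz basis of $L_2(\R^d)$.
\item[(ii)] The Gaussians $M^{j(d/2-s)}p_{t(k)}(M^j\cdot-k)$, $j\geq1$, $k\in N$, together with suitable translates of one further Gaussian, form a Riesz basis of $H^s(\R^d)$.
\end{enumerate}
If $d\leq4$, one can take $N=\Z^d\setminus M\Z^d$ and $t$ periodic with respect to $M\Z^d$. The basis in {\rm(i)} is then a wavelet system with dilation $M$, integer translations and $M^d-1$ generators.
\end{thm}

The idea is as follows. The lattice translates of $p_t$ reproduce slowly varying functions up to a relative error of order $\rho=e^{-4\pi^2t}$. This is the saturation error studied by Maz'ya and Schmidt \cite{MS}. If $\rho$ is negligible everywhere, each level nearly contains the coarser ones, and the system is redundant. We let the Gaussians become gradually narrower near the nodes of the coarser levels. A level then reproduces only those slowly varying functions that nearly vanish at these nodes, which is what \eqref{eq:H2} and \eqref{eq:H3} require.

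\subsection{The nodes and the widths}

We treat two configurations together. Each consists of a shifted lattice $\Lambda=\Z^d+x_0$ and a $1$-net $\Xi\supset\Lambda$, with $D:=M\Xi\subset\Xi$ and $N:=\Xi\setminus D$.
\begin{enumerate}
\item[(I)] For any $d$, let $x_0:=(\frac12,\ldots,\frac12)$ and $\Xi:=\bigcup_{i\geq0}M^i\Lambda$. Since $M$ is even, $D\subset\Z^d$ and $N=\Lambda$.
\item[(II)] For $d\leq4$, let $x_0:=0$ and $\Xi:=\Z^d$. Then $N=\Z^d\setminus M\Z^d$.
\end{enumerate}
In both cases $D$ is an $M$-net, and we write $B:=B_D$ for the operator of Lemma \ref{le:net} with $h=M$. Set
$$
R:=M^{\eta/(6s+5)},\qquad\rho_0:=M^{\eta-\mu},
$$
and define functions $\rho$ and $t$ on $\R^d$ by
$$
-4\pi^2t(x)=\ln\rho(x):=\ln M^{-s-1}+\ln(M^{s+1}\rho_0)\sum_{p\in D}\chi\left(\frac{x-p}{R}\right).
$$
Then $\rho=\rho_0$ on $D+[-\frac R8,\frac R8]^d$, and $\rho=M^{-s-1}$ outside $\Omega:=D+[-\frac R4,\frac R4]^d$. Everywhere
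$$
M^{-s-1}\leq\rho\leq\rho_0\leq R^{-1}.
$$
In case (II) the function $t$ is $M\Z^d$-periodic.

We write $X\lessapprox Y$ if $X\leq C(\ln M)^CY$ with a constant $C$ of the kind allowed in $\lesssim$, and we assume throughout that $M$ is large. With $M_1:=M^{d(s+1)/4}$ we have
\begin{equation}\label{eq:slow}
t\geq1,\qquad e^{\pi^2dt}\leq M_1,\qquad\abs{\partial^\alpha t}\lessapprox R^{-\abs{\alpha}}\quad\text{for all }\alpha.
\end{equation}
By the chain rule this implies that, for all $\alpha$, $\beta$ and $b$,
\begin{equation}\label{eq:kernel}
\abs{\partial_y^\alpha\partial_z^\beta p_{t(y)}(z)}\lessapprox R^{-\abs{\alpha}}(1+\abs{z})^{-b}.
\end{equation}
We fix integers $r\geq s+1$ and $n$, depending only on $d$ and $s$, such that
\begin{equation}\label{eq:n}
R^{-n}M^{s+1}M_1\leq M^{-d}.
\end{equation}
For $c\in\ell_2(\Lambda)$ put
$$
Tc:=\sum_{k\in\Lambda}c_k\,p_{t(k)}(\cdot-k),\qquad Ac:=(Tc)|_\Lambda.
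$$
By \eqref{eq:kernel}, the operators $T:\ell_2(\Lambda)\to H^r$ and $A:\ell_2(\Lambda)\to\ell_2(\Lambda)$ are bounded.

\subsection{Interpolation with slowly varying widths}

The proof of Theorem \ref{th:main} requires three lemmas. The first shows that interpolation from the range of $T$ is stable, although the matrix $A$ is badly conditioned. We freeze the width, as in the construction of a parametrix, and use cardinal Gaussian interpolation; see \cite{HMNW} for the case of constant width.

\begin{lem}\label{le:interp}
The operator $A$ is invertible, and for $a\in\ell_2(\Lambda)$,
$$
\norm{TA^{-1}a}_{H^r}\lessapprox\norm{a},\qquad\norm{A^{-1}a}\lessapprox M_1\norm{a}.
$$
In case {\rm(II)} we also have $\norm{(A^{-1}a)|_D}\lessapprox\rho_0^{-1}\norm{a}$.
\end{lem}

\begin{proof}
For a constant $\tau$ with $1\leq\tau\lesssim\ln M$, let
$$
\sigma_\tau(\omega):=\sum_{\nu\in\Z^d}e^{-\tau\abs{\omega+2\pi\nu}^2}=\sum_{l\in\Z^d}p_\tau(l)e^{-il\cdot\omega},\qquad
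\frac1{\sigma_\tau(\omega)}=:\sum_{l\in\Z^d}\gamma_l^\tau e^{-il\cdot\omega}.
$$
If $\omega'\in[-\pi,\pi]^d$ is congruent to $\omega$ modulo $2\pi\Z^d$, then $\abs{\omega'}\leq\abs{\omega}$ and $\sigma_\tau(\omega)\geq e^{-\tau\abs{\omega'}^2}$. Since $\tau\geq1$, this gives
$$
1/\sigma_\tau\leq e^{\pi^2d\tau},\qquad e^{-\tau\abs{\omega}^2}/\sigma_\tau(\omega)\lesssim e^{-\abs{\omega}^2}.
$$
Differentiating the series term by term and using the second bound, we get $\abs{\partial^\alpha\sigma_\tau}\lessapprox\sigma_\tau$, and hence $\abs{\partial^\alpha(1/\sigma_\tau)}\lessapprox1/\sigma_\tau$. There are two consequences. First, for every $b$,
\begin{equation}\label{eq:gamma}
\abs{\gamma_l^\tau}\lessapprox e^{\pi^2d\tau}(1+\abs{l})^{-b}.
\end{equation}
Second, every Schwartz seminorm of
$$
L_{\alpha,j}^\tau:=\sum_l\gamma_l^\tau\,l^\alpha\,\Delta^jp_\tau(\cdot-l)
$$
is $\lessapprox1$, because its Fourier transform is $(-\abs{\omega}^2)^je^{-\tau\abs{\omega}^2}(i\partial)^\alpha(1/\sigma_\tau)$. Note that $L_{0,0}^\tau(l)=\delta_{l,0}$ on $\Z^d$.

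Define $G$ on $\ell_2(\Lambda)$ by $(Ga)_{k'}:=\sum_k\gamma_{k'-k}^{t(k)}a_k$. Then $\norm{G}\lessapprox M_1$ by \eqref{eq:gamma}, and
$$
TGa=\sum_{k\in\Lambda}a_k\varphi_k(\cdot-k),\qquad\varphi_k(x):=\sum_l\gamma_l^{t(k)}p_{t(k+l)}(x-l).
$$
Expand $y\mapsto p_{t(k+y)}(z)$ at $y=0$ with a remainder of order $n$, and evaluate at $y=l$ and $z=x-l$. The constant term contributes $L_{0,0}^{t(k)}$ to $\varphi_k$. Since $\partial_\tau p_\tau=\Delta p_\tau$, a term with $0<\abs{\alpha}<n$ contributes a combination of the functions $L_{\alpha,j}^{t(k)}$, $j\leq\abs{\alpha}$, with coefficients $\lessapprox R^{-\abs{\alpha}}$. By \eqref{eq:kernel} and \eqref{eq:gamma}, the contribution of the remainder and its derivatives are $\lessapprox R^{-n}M_1(1+\abs{x})^{-d-1}$. In view of \eqref{eq:n},
$$
\abs{\partial^\beta(\varphi_k-L_{0,0}^{t(k)})(x)}\lessapprox R^{-1}(1+\abs{x})^{-d-1},\qquad\abs{\beta}\leq r.
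$$
Schur's test now gives $\norm{TGa}_{H^r}\lessapprox\norm{a}$ and $\norm{AG-I}\lessapprox R^{-1}$. Thus $\norm{AG-I}\leq1/2$, and $A$ is onto.

So far we have used only \eqref{eq:slow}, which holds uniformly for the widths $(1-\theta)t+\theta$, $0\leq\theta\leq1$. The corresponding operators $A$ form a norm continuous path of surjections, so their index is constant. For $\theta=1$ the operator is a convolution with the positive symbol $\sigma_1$, and it is invertible. Hence $A$ is invertible, and $A^{-1}=G(AG)^{-1}$ satisfies the first two estimates.

Finally, consider case (II) and let $p\in D$. If $k-p\in[-\frac R8,\frac R8]^d$, then $e^{\pi^2dt(k)}=\rho_0^{-d/4}\leq\rho_0^{-1}$, because $d\leq4$. For the other $k$ we use \eqref{eq:gamma} with $b=n+d+1$, together with \eqref{eq:n}. In either case $\abs{\gamma_{p-k}^{t(k)}}\lessapprox\rho_0^{-1}(1+\abs{p-k})^{-d-1}$, and Schur's test gives the last estimate.
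\end{proof}

For $f\in H^s$, let $Jf:=TA^{-1}(f|_\Lambda)$ be its interpolant on $\Lambda$. Define $\Gamma:H^s\to\ell_2(D)$ by
$$
\Gamma f:=\begin{cases}(4d\rho_0)^{-1}(f-Jf)|_D&\text{in case (I)},\\ \big(A^{-1}(f|_\Lambda)\big)|_D&\text{in case (II)}.\end{cases}
$$
In both cases,
\begin{equation}\label{eq:meaning}
\Gamma f=0\quad\Longleftrightarrow\quad Jf=f\text{ on }\Xi\ \text{ and }\ A^{-1}(f|_\Lambda)\in\ell_2(N).
\end{equation}
Lemma \ref{le:interp} and \eqref{eq:trace} show that
\begin{equation}\label{eq:rough}
\norm{Jf}_{H^r}+\rho_0\norm{\Gamma f}\lessapprox\norm{f}_{H^s}.
\end{equation}
The second lemma improves this for slowly varying functions. For $f\in H^\infty:=\bigcap_uH^u$ put
$$
[f]_q:=\sum_{\abs{\alpha}\leq q}R^{\abs{\alpha}}\norm{\rho\,\partial^\alpha f},\qquad[f]:=[f]_{n^2+n+r+d}.
$$
Integrating separately over $\Omega$ and its complement, we see that
\begin{equation}\label{eq:Bnorm}
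[Ba]\lesssim(\rho_0R^{d/2}+M^{-s-1}M^{d/2})\norm{a}\lesssim\rho_0R^{d/2}\norm{a}.
\end{equation}

\begin{lem}\label{le:smooth}
For $f\in H^\infty$ we have
\begin{equation}\label{eq:smooth}
\norm{f-Jf}_{H^r}+\rho_0\norm{\Gamma f}\lessapprox[f].
\end{equation}
Moreover, $\norm{\Gamma B-I}\leq1/2$ on $\ell_2(D)$.
\end{lem}

\begin{proof}
By the Poisson summation formula,
\begin{align*}
\Theta_\alpha(\tau,v)&:=\frac1{\alpha!}\sum_{k\in\Lambda}(k-v)^\alpha p_\tau(v-k)\\
&=\sum_{\nu\in\Z^d}P_\alpha(\tau,\nu)\,e^{-4\pi^2\tau\abs{\nu}^2}e^{2\pi i\nu\cdot(v-x_0)},
\end{align*}
where the $P_\alpha$ are polynomials and $P_0=1$. The term $\nu=0$ does not depend on $v$. For $\tau=t(x)$, the sum of the other terms has derivatives $\partial_x^\beta\partial_v^{\beta'}$ of size $\lessapprox R^{-\abs{\beta}}\rho(x)$. For a parameter $v\in\R^d$, define the differential operator
$$
(\cL_vc)(x):=\sum_{\abs{\alpha}<n}\partial_x^\alpha\big(c(x)\,\Theta_\alpha(t(x),v)\big),
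$$
and let $\cL:=\cL_{x_0}$. In $(I-\cL)c$, the term with $\alpha=0$ contains the factor $1-\Theta_0=O(\rho)$, and every other term contains a derivative. Since $\rho\leq R^{-1}$, it follows that
\begin{equation}\label{eq:neumann}
[(I-\cL)c]_q\lessapprox R^{-1}[c]_{q+n}.
\end{equation}

Let $c\in H^\infty$ and $H(y,z):=c(y)p_{t(y)}(z)$, so that $T(c|_\Lambda)(x)=\sum_kH(k,x-k)$. Taylor's formula in the first variable, centered at $x$, gives
$$
T(c|_\Lambda)(x)=(\cL_xc)(x)+e_1(x),
$$
where
$$
e_1(x)=\sum_{k\in\Lambda}\sum_{\abs{\alpha}=n}\frac{n(k-x)^\alpha}{\alpha!}\int_0^1(1-\theta)^{n-1}(\partial_y^\alpha H)\big(x+\theta(k-x),x-k\big)\,d\theta.
$$
By \eqref{eq:kernel}, for $\abs{\beta}\leq r$,
$$
\abs{\partial^\beta e_1(x)}\lessapprox R^{-n}\sup_y\,(1+\abs{x-y})^{-d-1}\sum_{\abs{\alpha}\leq n+r}R^{\abs{\alpha}}\abs{\partial^\alpha c(y)}.
$$
The Sobolev embedding on unit cubes and the bound $\rho\geq M^{-s-1}$ then yield $\norm{e_1}_{H^r}\lessapprox R^{-n}M^{s+1}[c]_{n+r+d}$.

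Now take $c:=\sum_{j=0}^{n-1}(I-\cL)^jf$, so that $f-\cL c=(I-\cL)^nf$. We obtain
$$
f-T(c|_\Lambda)=g+e,
$$
where $g(x):=(\cL_{x_0}c)(x)-(\cL_xc)(x)$ and $e:=(I-\cL)^nf-e_1$. The terms with $\nu=0$ cancel in $g$. Using \eqref{eq:neumann}, we therefore have
$$
\norm{g}_{H^r}+\norm{\rho c}_{H^r}\lessapprox[f],\qquad\norm{e}_{H^r}\lessapprox R^{-n}M^{s+1}[f].
$$
The function $g$ vanishes on $\Lambda$, because $\Theta_\alpha$ is $\Z^d$-periodic in $v$. Hence
\begin{equation}\label{eq:split}
A^{-1}(f|_\Lambda)=c|_\Lambda+A^{-1}(e|_\Lambda),\qquad f-Jf=g+(e-Je),
\end{equation}
and Lemma \ref{le:interp} and \eqref{eq:n} give
\begin{equation}\label{eq:negligible}
\norm{A^{-1}(e|_\Lambda)}+\norm{e-Je}_{H^r}\lessapprox M^{-d}[f].
\end{equation}
As $\rho_0\norm{c|_D}\lesssim\norm{\rho c}_{H^r}$, this proves \eqref{eq:smooth} in both cases.

Finally, let $f=Ba$. Near a point $p\in D$, both $f$ and $t$ are constant. There $\cL$ acts on constants as multiplication by $\Theta_0(t(p),x_0)=1+O(\rho_0)$. So $c$ is constant near $p$, and $c(p)=(1+O(\rho_0))a_p$. In case (I) we have $p\in\Z^d$, and therefore
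$$
g(p)=c(p)\sum_{\nu\in\Z^d}\rho_0^{\abs{\nu}^2}\big(1-(-1)^{\nu_1+\cdots+\nu_d}\big)=4d\rho_0(1+O(\rho_0))a_p.
$$
In both cases, \eqref{eq:split}, \eqref{eq:negligible} and \eqref{eq:Bnorm} give
$$
\norm{\Gamma Ba-a}\lessapprox\rho_0\norm{a}+\rho_0^{-1}M^{-d}[Ba]\lesssim(\rho_0+M^{-d}R^{d/2})\norm{a}.
$$
This proves the second assertion for large $M$.
\end{proof}

The third lemma shows that the narrow Gaussians near $D$ do little harm to functions that vanish on $D$.

\begin{lem}\label{le:vanish}
Let $z\in Z(D)$, and split $z=z'+z''$ into the frequencies $\abs{\omega}\leq1/R$ and $\abs{\omega}>1/R$. Then $\cE(z):=[z']+\norm{z''}_{H^s}$ satisfies
$$
\cE(z)\lesssim R^{2s+1}\min\big\{\abs{z}_s,\ \abs{z}_{s+\eta}+M^{-\eta}\abs{z}_s\big\}.
$$
\end{lem}

\begin{proof}
We have $\norm{z''}_{H^s}\lesssim R^u\abs{z}_u$ for $u=s$ and for $u=s+\eta$. So it suffices to show that $[z']\lesssim R^{2s+1}M^{-\eta}\abs{z}_s$. By \eqref{eq:zeros}, the contribution to $[z']$ from the complement of $\Omega$ is $\lesssim M^{-s-1}\norm{z}\lesssim M^{-1}\abs{z}_s$.

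Let $y\in[-\frac R4,\frac R4]^d$ and $\alpha\neq0$. On the spectrum of $z'$ we have $(R\abs{\omega})^{\abs{\alpha}}\leq R\abs{\omega}^{2\eta}$. Apply \eqref{eq:trace} to the $M$-net $D+y$ with $u=s-2\eta>d/2$, and then apply \eqref{eq:zeros}. This gives
$$
R^{\abs{\alpha}}\norm{\partial^\alpha z'|_{D+y}}\lesssim R\big(M^{-d/2}\abs{z}_{2\eta}+M^{\mu-2\eta}\abs{z}_s\big)\lesssim RM^{\mu-2\eta}\abs{z}_s.
$$
For $\alpha=0$ we use $\norm{z'|_D}=\norm{z''|_D}\lesssim R^s\abs{z}_s$, and integrate the gradient along the segments from $p\in D$ to $p+y$. This gives $\norm{z'|_{D+y}}\lesssim R^{s+1}M^{\mu-2\eta}\abs{z}_s$. Squaring these bounds and integrating in $y$, we find that the contribution to $[z']$ from $\Omega$ is
$$
\lesssim\rho_0R^{d/2}R^{s+1}M^{\mu-2\eta}\abs{z}_s\leq R^{2s+1}M^{-\eta}\abs{z}_s,
$$
as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
By Lemma \ref{le:smooth}, the operator $\Gamma B$ has an inverse of norm at most $2$. For $z\in Z(D)$ put
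$$
a:=(\Gamma B)^{-1}\Gamma z,\qquad Fz:=Ba,\qquad Sz:=Ba+J(z-Ba).
$$
Since $\Gamma(z-Ba)=0$, it follows from \eqref{eq:meaning} that $Sz=z$ on $\Xi$, and that
$$
(S-F)z=TUz,\qquad\text{where}\quad Uz:=A^{-1}\big((z-Ba)|_\Lambda\big)\in\ell_2(N).
$$
The maps $S$, $F$ and $U$ depend only on $z|_\Xi$, so they vanish on $Z(\Xi)$.

We check the estimates of Theorem \ref{th:criterion}. Applying \eqref{eq:smooth} to $z'$ and \eqref{eq:rough} to $z''$, we get $\rho_0\norm{a}\lessapprox\cE(z)$. Thus $[Ba]\lessapprox R^{d/2}\cE(z)$ by \eqref{eq:Bnorm}. The identity
$$
Sz-z'=Jz''+(J-I)(z'-Ba)
$$
and the estimate \eqref{eq:bump} now give
$$
\norm{Sz-z'}_{H^r}\lessapprox R^{d/2}\cE(z),\qquad\abs{Fz}_u\lesssim M^{d/2-u}\norm{a}\lessapprox M^{s-u-\eta}\cE(z).
$$
We also have $\abs{z'}_s+\abs{z'}_{s+\eta}\leq2\abs{z}_s$ and $\abs{z-z'}_s\lesssim\cE(z)$. By Lemma \ref{le:vanish}, the estimates \eqref{eq:H1}--\eqref{eq:H3} hold with $K:=R^{3s+2}$ when $M$ is large; the spare power of $R$ absorbs the constants and the logarithms. Since $K^2M^{-\eta}=R^{-1}$ tends to $0$, Theorem \ref{th:criterion} applies.

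Fix such an $M$. We claim that the bounded map $U:Y\to\ell_2(N)$ is an isomorphism. If $Uz=0$, then $Sz=Ba$, so $z=Ba$ on $\Xi$. Restricting to $D$ gives $a=0$, and hence $z\in Z(\Xi)$. Thus the kernel of $U$ in $Z(D)$ is exactly $Z(\Xi)$. Given $c\in\ell_2(N)$, put $a':=-(Tc)|_D$ and $z:=Tc+Ba'\in Z(D)$. We have $\Gamma Tc=0$ by \eqref{eq:meaning}, so $a=a'$ and $Uz=c$. This proves the claim.

Substituting $y_j=(U|_Y)^{-1}c_j$ in Theorem \ref{th:criterion}, we see that $(c_j)\mapsto\sum_jV^jTc_j$ is an isomorphism of $\ell_2(\Z\times N)$ onto $\dot H^s$. In other words, the Gaussians $M^{-j\mu}p_{t(k)}(M^j\cdot-k)$ form a Riesz basis of $\dot H^s$. Applying $(-\Delta)^{s/2}$ proves (i). The second isomorphism in Theorem \ref{th:criterion} proves (ii) in the same way.

Case (I) gives these conclusions for every $d$. Case (II) gives the last assertion of the theorem, with the generators $M^{d/2}((-\Delta)^{s/2}p_{t(k)})(M\cdot-k)$, where $k\in\{0,\ldots,M-1\}^d\setminus\{0\}$.
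\end{proof}

\begin{remark}
For $f\in L_2(\R^d)$, the function $u(\cdot,\tau):=f*(-\Delta)^{s/2}p_\tau$ solves the heat equation, and $\int_0^\infty\norm{u(\cdot,\tau)}^2\tau^{s-1}d\tau$ is a constant multiple of $\norm{f}^2$. Theorem \ref{th:main} says that the points $(M^{-j}k,M^{-2j}t(k))$ form a set of both sampling and interpolation for this Bergman space of temperatures. The Bergman spaces of analytic functions on the disk have no such set \cite{Seip93}. For $d=s=2$, the function $u$ is the output of the Marr--Hildreth operator at all scales. Its normalized values at these points determine the image $f$ stably, and they can be prescribed freely in $\ell_2$.
\end{remark}

\begin{remark}
Theorem \ref{th:main} is an existence result: the dilation $M$ is large, and we have not estimated the Riesz bounds. We do not know whether $M=2$ is possible for the Laplacian of Gaussian in the plane, as it is on the line by Theorem \ref{th:dyadic}. The range $0<s\leq d/2$, where point values are not defined on $H^s$, also remains open.
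\end{remark}

\end{document}
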